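\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Pro}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the restricted Fekete theorem]{A short proof of the
restricted Fekete characterization of reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blakaj, Grepstad, Kolountzakis and Liehr determined when a separable Banach space
can be renormed so that Fekete's lemma holds with its inequalities imposed only on
a given set of index pairs. Their proof rests on the renorming theorem of Odell and
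Schlumprecht and on James's theorem. We give a short proof of the full result which
uses neither. The norm is a classical one, given by an explicit formula, and it
serves all the relevant sets of pairs at once. The key observation is that the
increments of this norm along the sequence converge to a linear functional.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Fekete's lemma \cite{Fekete}, the quotients $a_n/n$ of a nonnegative subadditive
sequence converge. Kulikov and Shao \cite{KS} found a version for vectors: in a
uniformly convex Banach space, $v_n/n$ converges whenever
\begin{equation}\label{eq:fekete}
\|v_{n+m}\|\le\|v_n+v_m\|
\end{equation}
for all $n,m\in\N$. They also observed that the pairs $n\le m\le 2n$, which suffice
for scalars by a theorem of de Bruijn and Erd\H{o}s \cite{dBE}, do not suffice in
the plane. Recently Blakaj, Grepstad, Kolountzakis and Liehr \cite{BGKL}
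characterized the sets of pairs and the separable spaces for which convergence can
be obtained after a renorming. The purpose of this note is to give a simpler proof
of their theorem. We first recall their definitions.

\subsection{Restricted Fekete property}

Scalars may be real or complex. Let $\A$ be a subset of
$\Delta=\{(n,m)\in\N^2:n\le m\}$. A sequence $(v_n)$ is \emph{$\A$-admissible} if
\eqref{eq:fekete} holds for all $(n,m)\in\A$. A norm has the \emph{$\A$-Fekete
property} if $v_n/n$ is norm convergent for each sequence that is $\A$-admissible
for that norm. The case $\A=\Delta$ is called \emph{unrestricted}.

\subsection{Defect condition}

For a real sequence $a$, write
$$
D_a(n,m)=a_n+a_m-a_{n+m}.
$$
We call $a$ \emph{$\A$-subadditive} if $a\ge0$ and $D_a\ge0$ on $\A$. Let $\Pro(\A)$
consist of the $\A$-subadditive sequences $b$ with $b_n\le n$ for all $n$. Given
$b\in\Pro(\A)$, join $n$ and $m$ by an undirected edge of length
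$\sqrt{D_b(n,m)/n}$ whenever $(n,m)\in\A$. Let $d_b(r,s)\in[0,\infty]$ be the
infimum of the lengths of the finite paths from $r$ to $s$, with $d_b(r,r)=0$. The
\emph{defect condition} on $\A$ is the requirement that
\begin{equation}\label{eq:defect}
\lim_{N\to\infty}\ \sup_{r,s\ge N}d_b(r,s)=0\qquad\text{for every }b\in\Pro(\A).
\end{equation}

\subsection{Main results}

We prove the three theorems of \cite{BGKL}, keeping their numbering. The third is
the main one, and the other two are by-products of its proof.

\begin{theorem}\label{thm:transfer}
A separable Banach space of real dimension at least two has an equivalent
$\A$-Fekete norm if and only if \eqref{eq:defect} holds and the space has an
equivalent unrestricted Fekete norm.
\end{theorem}

\begin{theorem}\label{thm:hilbert}
If \eqref{eq:defect} holds, then all Hilbert norms have the $\A$-Fekete property.
If it fails, then the Euclidean norm of $\R^2$ does not have this property.
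\end{theorem}

\begin{theorem}\label{thm:main}
For a separable Banach space $X$ of real dimension at least two and a set
$\A\subseteq\Delta$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item Some equivalent norm on $X$ has the $\A$-Fekete property.
\item The space $X$ is reflexive and \eqref{eq:defect} holds.
\end{enumerate}
In the reflexive case, a single equivalent norm works for all sets $\A$ that
satisfy \eqref{eq:defect}.
\end{theorem}

The hard implication is (ii)$\Rightarrow$(i). The proof in \cite{BGKL}, which is
the only earlier one known to us, takes a $2$-rotund norm from the theorem of Odell
and Schlumprecht \cite{OS}, adapts it to complex scalars, and renorms once more in
order to make the norms of all translates converge. We replace all of this by the
formula
\begin{equation}\label{eq:q}
q(x)^2=\sum_{k=1}^\infty2^{-k}\min_{h\in\ell^2}
\big(\|x-Th\|^2+k^{-2}\|h\|_2^2\big),
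\end{equation}
where $\|\cdot\|$ is the given norm and $T:\ell^2\to X$ has dense range. Adding a
vector from the range of $T$ to $x$ can be compensated by shifting the minimizers
in \eqref{eq:q}. As a result, $\limsup_m(q(v_m+y)-q(v_m))$ is a \emph{linear}
function of $y$, and reflexivity is needed only to extract one weakly convergent
subsequence. We do not reprove the theorem of \cite{OS}: in general $q$ is not
$2$-rotund (Subsection~\ref{subsec:remarks}).

For (i)$\Rightarrow$(ii), the Bishop--Phelps theorem takes the place of James's
theorem \cite{James}, and the planar counterexample is built from a convex function
of one variable. Apart from the Bishop--Phelps theorem we use only basic facts on
convexity and weak topologies. No result of \cite{BGKL} is assumed.

Several ingredients are borrowed. From \cite{BGKL} we keep the arguments of
Section~\ref{sec:hilbert}, the outline of Section~\ref{sec:plane}, the use of
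almost norming vectors in Lemma~\ref{lem:nonreflexive}, and the blocks in
Lemma~\ref{lem:rows}. We also keep the idea of moving an admissible sequence into a
Hilbert space, which already occurs in an example of D.~Wei \cite[Section~4]{KS}.
Formula \eqref{eq:q} comes from Godefroy's transfer method for locally uniformly
rotund renormings; see \cite{Godefroy} and \cite[Theorem~II.2.1]{DGZ}. Deducing
convergence from a functional that asymptotically norms the sequence is familiar
from the theory of nonexpansive maps \cite{KN,GK}. The new point is that
\eqref{eq:q} produces such a functional for admissible sequences.

\section{Sufficiency of the defect condition}\label{sec:hilbert}

This section treats Hilbert spaces. We regard them as real spaces and denote their
norms by $|\cdot|$.

\subsection{A convergence test}

We say that a real sequence $a$ \emph{controls} a sequence $(\xi_n)$ in a Hilbert
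space if
\begin{equation}\label{eq:control}
n\,|\xi_n-\xi_m|^2\le D_a(n,m),\qquad(n,m)\in\A.
\end{equation}
The defect condition will be used only through the next lemma.

\begin{lemma}\label{lem:test}
Assume \eqref{eq:defect}, and let $a$ be $\A$-subadditive. Then $a_n=O(n)$, and
every sequence controlled by $a$ converges.
\end{lemma}

\begin{proof}
Suppose first that $a_n\le Cn$ for all $n$, where $C>0$. Then $a/C\in\Pro(\A)$, and
summing along paths shows that a sequence controlled by $a$ satisfies
$|\xi_r-\xi_s|\le\sqrt C\,d_{a/C}(r,s)$. By \eqref{eq:defect}, it converges.

To find $C$, let $E=\N\setminus\{n+m:(n,m)\in\A\}$ and $b_n=n\mathbf 1_E(n)$. On
$\A$ we have $D_b(n,m)=b_n+b_m$, which is at least $n$ if $n$ or $m$ lies in $E$.
Thus $b$ belongs to $\Pro(\A)$ and controls the indicator sequence of every subset
of $E$. All these indicators converge by the first paragraph, so $E$ is finite.
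Choose $C>0$ with $a_n\le Cn$ on $E$. Subadditivity and induction extend this bound
to $\N$.
\end{proof}

\subsection{Convergence in Hilbert spaces}

\begin{proposition}\label{prop:hilbert}
Assume \eqref{eq:defect}. If $(z_n)$ is $\A$-admissible in a Hilbert space $H$,
then $z_n/n$ converges.
\end{proposition}

\begin{proof}
The vectors $y_n=(n,z_n)\in\R\oplus_2H$ also form an $\A$-admissible sequence.
Hence $a_n=|y_n|\ge n$ is $\A$-subadditive. For $\xi_n=y_n/a_n$ and $(n,m)\in\A$,
$$
|\xi_n-\xi_m|^2=\frac{(a_n+a_m)^2-|y_n+y_m|^2}{a_na_m}
\le\frac{2(a_n+a_m)D_a(n,m)}{a_na_m}\le\frac{4D_a(n,m)}{n}.
$$
So $4a$ controls $(\xi_n)$. By Lemma~\ref{lem:test}, $\xi_n$ converges, and its
first coordinate $n/a_n$ stays away from zero. Dividing $\xi_n$ by this coordinate,
we see that $(1,z_n/n)$ converges.
\end{proof}

\section{Necessity of the defect condition}\label{sec:plane}

We now show that the failure of \eqref{eq:defect} rules out every norm in real
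dimension at least two.

\subsection{A divergent controlled sequence}

The following lemma is the special case of Efremovi\v{c}'s lemma that we need.

\begin{lemma}\label{lem:divergent}
If \eqref{eq:defect} fails, then some $b\in\Pro(\A)$ controls a real sequence
$(\xi_n)$ that takes each of two values $0$ and $\eps>0$ infinitely often.
\end{lemma}

\begin{proof}
Choose $b\in\Pro(\A)$ and $\eps>0$ with $\sup_{r,s\ge N}d_b(r,s)>4\eps$ for all
$N$. There are infinite sets $P,Q\subseteq\N$ at distance at least $\eps$ from each
other. Indeed, if some ball $P=\{n:d_b(n,c)\le\eps\}$ is infinite, take
$Q=\{n:d_b(n,c)>2\eps\}$, which is infinite by the choice of $\eps$. If all these
balls are finite, choose inductively an infinite $\eps$-separated set and split it
into two infinite parts.

The sequence $\xi_n=\min\{\eps,d_b(n,P)\}$ equals $0$ on $P$ and $\eps$ on $Q$. It
satisfies $|\xi_n-\xi_m|\le d_b(n,m)$, and hence it is controlled by $b$.
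\end{proof}

\subsection{The counterexample}

\begin{proposition}\label{prop:plane}
If \eqref{eq:defect} fails, then no normed space $X$ of real dimension at least two
has the $\A$-Fekete property.
\end{proposition}

\begin{proof}
Let $b$, $\eps$ and $(\xi_n)$ be as in Lemma~\ref{lem:divergent}. Pick $u,w\in X$
with $\|w\|=1$ and $\operatorname{dist}(u,\R w)=1$. The function
$\psi(t)=\|u+tw\|$ on $\R$ is convex and $1$-Lipschitz, and $\psi\ge1$.

\smallskip
\textbf{Step 1. The vectors.} Let $\tau(s)$ be the minimizer of
$t\mapsto\psi(t)+(t-s)^2/2$, so that $\tau$ is Moreau's proximal map \cite{Moreau}.
By minimality, $s-\tau(s)$ is the slope of a supporting line of $\psi$ at
$\tau(s)$. In particular $|s-\tau(s)|\le1$. So $\tau$ is not $\eps$-periodic, and
we can fix $s$ with $\tau(s)\ne\tau(s+\eps)$. Put
$$
t_n=\tau(s+\xi_n),\qquad\lambda_n=\frac{n+b_n}{\psi(t_n)}\le2n,\qquad
v_n=\lambda_n(u+t_nw).
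$$
Then $\|v_n\|=n+b_n$. The vectors $v_n/n$ have norm at least one and lie infinitely
often on each of two distinct rays from the origin, so they do not converge.

\smallskip
\textbf{Step 2. Admissibility.} Let $\sigma_n=s+\xi_n-t_n$, and let
$L_n(t)=\psi(t_n)+\sigma_n(t-t_n)$ be the corresponding supporting line. From
$\psi(t_m)\ge L_n(t_m)$ and the inequality $xy\le(x+y)^2/4$ we get
$$
\psi(t_n)-L_m(t_n)\le(\sigma_n-\sigma_m)(t_n-t_m)\le\tfrac14(\xi_n-\xi_m)^2.
$$
Let $(n,m)\in\A$ and $\bar t=(\lambda_nt_n+\lambda_mt_m)/(\lambda_n+\lambda_m)$.
Since $\psi\ge L_m$ and $L_m$ is affine,
\begin{align*}
\|v_n+v_m\|=(\lambda_n+\lambda_m)\psi(\bar t\,)
&\ge\lambda_nL_m(t_n)+\lambda_m\psi(t_m)\\
&\ge\|v_n\|+\|v_m\|-\tfrac14\lambda_n(\xi_n-\xi_m)^2\\
&\ge\|v_n\|+\|v_m\|-D_b(n,m)=\|v_{n+m}\|.\qedhere
\end{align*}
\end{proof}

Theorem~\ref{thm:hilbert} follows from Propositions~\ref{prop:hilbert}
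and~\ref{prop:plane}.

\section{Reflexivity and an explicit Fekete norm}\label{sec:norm}

In this section we prove Theorem~\ref{thm:main}. We first deal with nonreflexive
spaces, then draw one more consequence from Lemma~\ref{lem:test}, and finally study
the norm \eqref{eq:q}.

\subsection{Necessity of reflexivity}

The Bishop--Phelps theorem \cite{BP} says that the norm-attaining functionals on a
real Banach space are dense in its dual. We use it as in the classical proof that a
space with a Fr\'echet differentiable dual norm is reflexive.

\begin{lemma}\label{lem:nonreflexive}
A nonreflexive Banach space $X$ fails the $\A$-Fekete property for every
$\A\subseteq\Delta$.
\end{lemma}

\begin{proof}
Restricting the scalars does not change the weak topology, so we may assume that
$X$ is real. The set $X^{**}\setminus X$ is open and nonempty. By the
Bishop--Phelps theorem for $X^*$, there are $\Lambda\in X^{**}$ and $f\in X^*$ with
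$\|\Lambda\|=\|f\|=\Lambda(f)=1$ and $\delta=\operatorname{dist}(\Lambda,X)>0$. By
Goldstine's theorem, $\Lambda$ lies in the weak$^*$ closure of each slice
$$
S_n=\Big\{x\in X:\|x\|\le1,\ f(x)>1-\frac1{2n+2}\Big\}.
$$
Closed balls of $X^{**}$ are weak$^*$ closed, so no ball of radius $\delta/2$ with
center in $X$ contains $S_n$. We can therefore choose $x_n\in S_n$ with
$\|x_{n+1}-x_n\|>\delta/2$ for all $n$. For $v_n=(n+1)x_n$ the quotients $v_n/n$
diverge, although
\[
\|v_n+v_m\|\ge f(v_n)+f(v_m)>n+m+1\ge\|v_{n+m}\|,\qquad n,m\in\N.\qedhere
\]
\end{proof}

\subsection{Rows with small defects}

The next statement is \cite[Lemma~4.3]{BGKL}. We obtain it by applying
Lemma~\ref{lem:test} to a slowly oscillating sequence.

\begin{lemma}\label{lem:rows}
Assume \eqref{eq:defect}. Let $a$ be $\A$-subadditive, and let $\eps>0$ and
$K\in\N$. Then there is $n\ge K$ such that $(n,m)\in\A$ and $D_a(n,m)<\eps n$ for
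infinitely many $m$.
\end{lemma}

\begin{proof}
Suppose not. Adding the constant $\eps K$ to $a$ raises all defects by $\eps K$.
After this change, for \emph{every} $n$ there is $g(n)$ such that
$D_a(n,m)\ge\eps n$ whenever $(n,m)\in\A$ and $m\ge g(n)$. Choose integers
$1=M_1<M_2<\cdots$ with $M_{j+1}\ge g(n)$ for all $n<M_j$, and put
$$
\kappa(n)=j\quad\text{for }M_j\le n<M_{j+1},\qquad
c_n=\frac n{\kappa(n)},\qquad\xi_n=\sin\log\kappa(n).
$$
Let $(n,m)\in\A$ and $j=\kappa(n)$. Since $\kappa(n+m)\ge\kappa(m)\ge j$, we have
$$
D_c(n,m)\ge n\Big(\frac1j-\frac1{\kappa(m)}\Big)\ge0.
$$
There are three cases.
\begin{itemize}
\item If $\kappa(m)=j$, then $\xi_n=\xi_m$.
\item If $\kappa(m)=j+1$, then $n|\xi_n-\xi_m|^2\le n/j^2\le2D_c(n,m)$.
\item If $\kappa(m)\ge j+2$, then $m\ge g(n)$, so
$n|\xi_n-\xi_m|^2\le4n\le4D_a(n,m)/\eps$.
\end{itemize}
Thus the $\A$-subadditive sequence $2c+4a/\eps$ controls $(\xi_n)$. But $\kappa$
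runs through all of $\N$ and $\sin\log j$ diverges, which contradicts
Lemma~\ref{lem:test}.
\end{proof}

\subsection{The norm}

Let $X$ be a separable Banach space, and let $\ell^2$ have the same scalars as $X$.
Take a sequence $(x_j)$ that is dense in the unit ball of $X$, and define
$T:\ell^2\to X$ by $Th=\sum_j2^{-j}h(j)x_j$. Then $\|T\|\le1$, and $T$ has dense
range. Put
$$
p_k(x)^2=\min_{h\in\ell^2}\big(\|x-Th\|^2+k^{-2}\|h\|_2^2\big),\qquad
q(x)^2=\sum_{k=1}^\infty2^{-k}p_k(x)^2.
$$
The minimum is attained, since the expression is convex, continuous and coercive in
$h$.

Let $H$ be the real Hilbert space of all $z=(t_k,h_k)_{k\in\N}$ with $t_k\in\R$,
$h_k\in\ell^2$ and
$$
|z|^2=\sum_{k=1}^\infty2^{-k}\big(t_k^2+k^{-2}\|h_k\|_2^2\big)<\infty.
$$
We say that $z$ \emph{represents} $x\in X$ if $\|x-Th_k\|\le t_k$ for all $k$.

\begin{lemma}\label{lem:norm}
The function $q$ is an equivalent norm on $X$, and the following hold.
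\begin{enumerate}[\rm (i)]
\item If $z$ represents $x$ and $z'$ represents $x'$, then $z+z'$ represents
$x+x'$.
\item We have $q(x)=\min\{|z|:z\text{ represents }x\}$.
\item If $z=(t_k,h_k)_k$ represents $x$ and $|z|\le q(x)$, then $t_k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality in $X$. If $z$ represents $x$, then
$t_k^2+k^{-2}\|h_k\|_2^2\ge p_k(x)^2$ for every $k$. Equality holds when $h_k$ is a
minimizer and $t_k=\|x-Th_k\|$, which gives (ii). In the situation of (iii),
equality must hold for every $k$, so $t_k\le p_k(x)$. Moreover $p_k(x)\to0$,
because $\limsup_kp_k(x)\le\|x-Th\|$ for each $h$ and $T$ has dense range.

The function $q$ is absolutely homogeneous, and it is subadditive by (i) and (ii).
Taking $h=0$ gives $q(x)\le\|x\|$, while $\|x\|\le\|x-Th\|+\|h\|_2$ gives
$\|x\|\le\sqrt2\,p_1(x)\le2q(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

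\begin{theorem}\label{thm:sufficiency}
If $X$ is separable and reflexive, then $q$ has the $\A$-Fekete property for every
$\A$ that satisfies \eqref{eq:defect}.
\end{theorem}

\begin{proof}
Let $(v_n)$ be $\A$-admissible for $q$. Then $a_n=q(v_n)$ is $\A$-subadditive.

\smallskip
\textbf{Step 1. A limit in $H$.} Choose $z_n$ representing $v_n$ with $|z_n|=a_n$.
For $(n,m)\in\A$, parts (i) and (ii) of Lemma~\ref{lem:norm} give
$$
|z_{n+m}|=q(v_{n+m})\le q(v_n+v_m)\le|z_n+z_m|.
$$
By Proposition~\ref{prop:hilbert}, $z_n/n$ converges to some $z=(t_k,h_k)_k\in H$.
In particular $a_n/n\to|z|$. If $z=0$, then $v_n/n\to0$, so we assume that
$z\ne0$. Since $z_n/n$ represents $v_n/n$ and converges in each coordinate,
\begin{equation}\label{eq:balls}
\limsup_{n\to\infty}\|v_n/n-Th_k\|\le t_k,\qquad k\in\N.
\end{equation}

\smallskip
\textbf{Step 2. A linear functional.} Define
$$
\varphi(y)=\limsup_{m\to\infty}\big(q(v_m+y)-q(v_m)\big),\qquad y\in X.
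$$
This function is convex and $1$-Lipschitz for $q$, and $\varphi(0)=0$. For
$h\in\ell^2$, let $e\in H$ be the constant sequence $(0,h)_k$. Then $z_m\pm e$
represents $v_m\pm Th$, and so
$$
q(v_m\pm Th)-q(v_m)\le|z_m\pm e|-|z_m|
=\frac{\pm2\langle z_m,e\rangle+|e|^2}{|z_m\pm e|+|z_m|}
\longrightarrow\pm\frac{\langle z,e\rangle}{|z|}.
$$
Hence $\varphi(y)+\varphi(-y)\le0$ on the range of $T$, and by density on all of
$X$. Convexity gives the opposite inequality. Thus $\varphi$ is odd and convex,
hence also concave. It is therefore a continuous real-linear functional, and
$\varphi\le q$.

\smallskip
\textbf{Step 3. A weak cluster point of full norm.} For each $j\in\N$,
Lemma~\ref{lem:rows} provides $n=n_j\ge j$ such that, for infinitely many $m$,
$$
q(v_m+v_n)-q(v_m)\ge a_{n+m}-a_m=a_n-D_a(n,m)>a_n-n/j.
$$
Consequently $\varphi(v_{n_j}/n_j)\ge a_{n_j}/n_j-1/j$, and the right side tends to
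$|z|$. As $X$ is reflexive, a subsequence of the bounded sequence $(v_{n_j}/n_j)$
converges weakly to some $v\in X$. Since $\varphi$ is weakly continuous,
$$
|z|\le\varphi(v)\le q(v).
$$

\smallskip
\textbf{Step 4. Conclusion.} By \eqref{eq:balls} and the weak lower semicontinuity
of the norm, $\|v-Th_k\|\le t_k$ for all $k$. So $z$ represents $v$, and
Lemma~\ref{lem:norm}(iii) yields $t_k\to0$. Using \eqref{eq:balls} again, we find
that $\limsup_n\|v_n/n-v\|\le2t_k$ for every $k$. Hence $v_n/n\to v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, apply Proposition~\ref{prop:plane} and Lemma~\ref{lem:nonreflexive}
to $X$ with the norm in (i). This gives (ii). The converse and the last assertion
follow from Theorem~\ref{thm:sufficiency}, as $q$ does not depend on $\A$.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer} and further remarks}

\subsection{Proof of Theorem \ref{thm:transfer}}

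An $\A$-Fekete norm is also an unrestricted Fekete norm, and its existence forces
\eqref{eq:defect} by Proposition~\ref{prop:plane}. Conversely, a space with an
equivalent unrestricted Fekete norm is reflexive by Lemma~\ref{lem:nonreflexive}.
If \eqref{eq:defect} holds as well, Theorem~\ref{thm:sufficiency} applies.\qed

\subsection{Remarks on the norm}\label{subsec:remarks}

Separability served only to produce $T$, and any Hilbert space can replace
$\ell^2$. So Theorem~\ref{thm:main} remains true for every Banach space of real
dimension at least two that contains a dense continuous linear image of a Hilbert
space.

Recall that a norm is $2$-rotund if unit vectors $y_n$ converge whenever
$\|y_n+y_m\|\to2$ as $n,m\to\infty$. To see that $q$ need not have this property,
let $X$ be $\ell^2$, with unit vector basis $(e_n)$ and the equivalent norm
$$
\|x\|=\max\Big\{\|x\|_2,\ \sup_{i\ne j}\big(|x(i)|+|x(j)|\big)\Big\}.
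$$
For $n\ne m$, a minimizer for $p_k(e_n+e_m)$ satisfies $\|h\|_2\le2k$. Since $T$ is
compact, the coordinates of $Th$ tend to zero uniformly over such $h$. Hence
$p_k(e_n+e_m)\to2$ for each $k$, and so $q(e_n+e_m)\to2$, as $n\ne m$ tend to
infinity. On the other hand $q(e_n)\le1$, and the vectors $e_n/q(e_n)$ do not
converge.

\end{document}
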